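\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\umod}{\underline{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\phi}{\varphi}
\renewcommand{\arraystretch}{1.15}

\title{A short computation of the Grothendieck groups of mesh algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asai determined the Grothendieck groups of the stable module categories of all
finite-dimensional mesh algebras. We give a short proof of his theorem.
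We embed the corresponding group for the universal cover as the kernel of a map
onto the root lattice, and split this kernel into cyclic modules over a
polynomial ring in one variable. Asai's table then follows by reducing a few
polynomials modulo binomials. The proof needs neither the dimension vectors of
the projective modules nor any reduction of polynomial matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional self-injective algebra over a field $K$.
Its stable module category $\umod\Lambda$ is triangulated \cite{Happel},
and the Grothendieck group $K_0(\umod\Lambda)$ is a basic tool for telling two
such categories apart. This group is the cokernel of the Cartan matrix of
$\Lambda$. Finding it is routine for a single algebra, but a closed formula
for an infinite family requires some insight into the matrices.

The family considered here consists of the \textit{mesh algebras} of stable
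translation quivers, which go back to Riedtmann \cite{Riedtmann}.
A connected stable translation quiver has a finite-dimensional mesh algebra
exactly when it is of the form $\Z\Delta/\langle\rho\rangle$, with $\Delta$ and
$\rho$ as below and $k\ge1$; the algebra is then self-injective
\cite[Section 3]{Dugas}.
\begin{center}
\begin{tabular}{c|ll||c|ll}
type & $\Delta$ & $\rho$ & type & $\Delta$ & $\rho$\\ \hline
I   & $A_n$            & $\tau^k$     & VI   & $D_4$ & $\tau^k\chi$\\
II  & $A_n$, $n$ odd   & $\tau^k\psi$ & VII  & $E_6$ & $\tau^k$\\
III & $A_n$, $n$ even  & $\tau^k\phi$ & VIII & $E_6$ & $\tau^k\psi$\\
IV  & $D_n$            & $\tau^k$     & IX   & $E_7$ & $\tau^k$\\
V   & $D_n$            & $\tau^k\psi$ & X    & $E_8$ & $\tau^k$
\end{tabular}
\end{center}
Here $\tau$ is the translation, and $\psi,\phi,\chi$ are recalled in Section 2.
The purpose of this paper is to give a simpler proof of the following theorem of
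Asai, who used it to classify these algebras up to stable equivalence.

\begin{Th}[{\cite[Theorem 1.1]{Asai}}]\label{main}
Let $\Lambda$ be the mesh algebra of a quiver $\Z\Delta/\langle\rho\rangle$ of
type I--X, and let $c$ be the Coxeter number of $\Delta$.
Set $d=\gcd(c,2k-1)/2$ in type III and $d=\gcd(c,k)$ in the other types,
and set $r=c/d$. Then
\[
K_0(\umod\Lambda)\cong\Z^a\oplus(\Z/2\Z)^b\oplus H
\]
with $a,b,H$ as in Table \ref{answer}.
\end{Th}

\begin{table}[ht]
\begin{tabular}{cl|ccc}
type & condition & $a$ & $b$ & $H$\\ \hline
I    & $r$ even & $(nd-3d+2)/2$ & $d-1$ & \\
     & $r$ odd  & $(nd-2d+2)/2$ & & \\ \hline
II   & $r\in4\Z$   & $(nd-3d)/2$ & $d-1$ & $\Z/4\Z$\\
     & $r\in2+4\Z$ & & $nd-2d+1$ & \\
     & $r$ odd     & $(nd-d)/4$ & & \\ \hline
III  & & & $nd-2d+1$ & \\ \hline
IV   & $k$ even, $r$ even    & $d-1$ & $nd-3d$ & $\Z/r\Z$\\
     & $k$ even, $r$ odd     & $(nd-d-2)/2$ & & $\Z/r\Z$\\
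     & $k$ odd, $r\in4\Z$    & $d$ & $nd-3d$ & \\
     & $k$ odd, $r\notin4\Z$ & & $nd-d-1$ & \\ \hline
V    & $k$ even, $r\in4\Z$   & $d$ & $nd-3d$ & \\
     & $k$ even, $r\in2+4\Z$ & & $nd-d-1$ & \\
     & $k$ even, $r$ odd     & $(nd-2d)/2$ & & \\
     & $k$ odd               & $d-1$ & $nd-3d$ & $\Z/r\Z$\\ \hline
VI   & $k$ even & $4$ & & \\
     & $k$ odd  & & $4$ & \\ \hline
VII  & $d=1,3$  & $d+1$ & $d+1$ & $(\Z/4\Z)^{d-1}$\\
     & $d=2,6$  & $(3d+2)/2$ & $(3d+2)/2$ & \\
     & $d=4,12$ & $(9d+12)/4$ & & \\ \hline
VIII & $d=1,3$  & $2d$ & $d+1$ & \\
     & $d=2,6$  & & $(9d+6)/2$ & \\
     & $d=4,12$ & $(3d+4)/2$ & & \\ \hline
IX   & $d=1$    & & $6$ & \\
     & $d=3,9$  & & $6d+2$ & \\
     & $d=2$    & $6$ & & $\Z/3\Z$\\
     & $d=6,18$ & $3d+2$ & & \\ \hline
X    & $d=1,3,5$  & & $8d$ & \\
     & $d=15$     & & $112$ & \\
     & $d=2,6,10$ & $4d$ & & \\
     & $d=30$     & $112$ & &
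\end{tabular}
\caption{Asai's table. Empty entries are zero.}\label{answer}
\end{table}

The proof in \cite{Asai}, which is the only earlier one we know, writes down a
polynomial presentation matrix for each of the ten types from the dimension
vectors of projective modules. It reduces these matrices one at a time, and then
evaluates the resulting cokernels in a series of further lemmas.

The key step of our proof is to replace the cokernel by a kernel.
The cokernel $N$ of the Cartan matrix of the cover $\Z\Delta$ fits into an exact
sequence
\[
0\to N\to P\to L\to0,
\]
where $P$ is free abelian on the vertices of $\Z\Delta$ modulo the shift, and
$L$ is the root lattice. Both $P$ and $L$ are easy to describe, and a change of
basis in $P$ splits $N$ into cyclic modules over a polynomial ring $\Z[y]$
(Proposition \ref{structure}). With a suitable choice of $y$, the automorphism
$\rho$ acts on $N$ by a signed power of $y$ in every type except VI.
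Thus one decomposition serves nine types. Type VI follows from the exact
sequence directly.

Several ingredients come from earlier work. Asai already uses Laurent polynomials,
the relation between a simple module and its third syzygy, and elimination along
the arms of $\Delta$. For $A_n$ and $E_n$, the polynomials of Proposition
\ref{structure} appear in \cite[Proposition 3.2]{Asai}.
The identity \eqref{CM} below is well known: it is the numerical form of the
resolution in \cite[Section 4]{Dugas}, and corresponds to the Hilbert series
formula \cite[Theorem 2.3]{MOV}. For presentations of Grothendieck groups and
root lattices by mesh relations, see \cite{XZ,KT}. Grothendieck groups of cluster
categories were computed as coinvariants in \cite{BKL}.
Our contribution is the splitting argument for $N$ and the uniform evaluation
that it allows. No result of \cite{Asai} is used.

\subsection{Conventions}

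We write $\Z_e=\Z/e\Z$. For $f\in\Z[y]$ we put $Z(f)=\Z[y]/(f)$.
The $j$th cyclotomic polynomial is $\Phi_j$, and $[j]=1+y+\dots+y^{j-1}$.
The diagram $\Delta$ has $n$ vertices, and $m=c/2$ whenever $c$ is even, that is,
unless $\Delta=A_n$ with $n$ even.

For $\Delta=A_1$ the algebra $\Lambda$ is semisimple, and Table \ref{answer}
correctly gives the zero group. We assume $\Delta\ne A_1$ from now on.

\section{Preliminary}

This section fixes the notation and states the standard facts that we quote.

\subsection{Grothendieck groups}

The following is a consequence of \cite[Theorem 2.1]{Rickard}.

\begin{Lem}\label{cartan}
For a finite-dimensional self-injective algebra $\Lambda$, the group
$K_0(\umod\Lambda)$ is the free abelian group on the simple modules modulo the
classes of the projective modules.
\end{Lem}

Extending $K$ does not change the Cartan matrix of a mesh algebra, so we may
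assume that $K$ is algebraically closed.

\subsection{Definitions of quivers}

We use the coordinates of \cite{Asai}. The diagram $A_n$ is oriented as
$1\to2\to\dots\to n$. The diagrams $D_n$ and $E_n$ consist of the path
$1\to2\to\dots\to n-1$ and one more arrow, which is $n-2\to n$ for $D_n$ and
$n-3\to n$ for $E_n$.

The quiver $\Z\Delta$ has vertices $(i,p)$ with $1\le i\le n$ and $p\in\Z$,
and arrows $(i,p)\to(j,p)\to(i,p+1)$ for every arrow $i\to j$ of $\Delta$.
The vertices with first coordinate $i$ form the $i$th \textit{row}.
We write $x=\tau^{-1}$, so that $x(i,p)=(i,p+1)$, and we denote by $u^+$ the set
of direct successors of a vertex $u$.

\begin{Def}
The automorphisms $\psi,\phi,\chi$ of $\Z\Delta$ are as follows.
\begin{itemize}
\item[(1)] For $A_n$ with $n$ odd, $\psi(i,p)=(n+1-i,\,p+i-m)$.
For $D_n$, $\psi$ exchanges $(n-1,p)$ and $(n,p)$ and fixes the other vertices.
For $E_6$, $\psi(i,p)=(6-i,\,p+i-3)$ if $i\le5$, and $\psi(6,p)=(6,p)$.
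For $E_7$ and $E_8$ we set $\psi=\id$.
\item[(2)] For $A_n$ with $n$ even, $\phi(i,p)=(n+1-i,\,p+i-n/2)$.
\item[(3)] For $D_4$, $\chi$ fixes the vertices of row $2$ and acts by the cycles
$(3,p)\mapsto(4,p)\mapsto(1,p+1)\mapsto(3,p)$.
\end{itemize}
They commute with $x$ and satisfy $\psi^2=\id$, $\phi^2=x$ and $\chi^3=\id$.
\end{Def}

\subsection{Mesh algebras}

The \textit{mesh relation} at $u$ is the sum of the paths $u\to v\to xu$ with
$v\in u^+$. The \textit{mesh category} of $\Z\Delta$ is its $K$-linear path
category modulo these relations, and we write $\Hom(u,v)$ for its morphism
spaces. The mesh algebra $\Lambda$ is the path algebra of
$\Z\Delta/\langle\rho\rangle$ modulo the images of the same relations.

\begin{Prop}\label{happel}
\begin{itemize}
\item[(1)] \cite[I.5.6]{Happel}
The mesh category of $\Z\Delta$ is equivalent to the category of indecomposable
objects of $D^{\mathrm b}(\module K\Delta)$, and the meshes correspond to the
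Auslander--Reiten triangles. In particular, $\Hom(u,u)=K$, and $\Hom(u,v)\ne0$
for only finitely many $v$.
\item[(2)] \cite[Theorem 4.1]{MY}, \cite[Section 2.2]{Amiot}
The shift functor induces the automorphism
\[
\Sigma=\begin{cases}
x^{n/2}\phi & (A_n,\ n\text{ even}),\\
x^m & (D_n,\ n\text{ even}),\\
x^m\psi & (\text{otherwise})
\end{cases}
\]
of $\Z\Delta$, which commutes with all automorphisms of $\Z\Delta$.
\end{itemize}
\end{Prop}

Let $U$ be the unitriangular $n\times n$ matrix with $U_{ji}=-1$ for each arrow
$i\to j$, and zeros elsewhere off the diagonal. Then $\det(U+xU^\tr)$ is the
characteristic polynomial of a Coxeter element. Its values are classical
\cite[Chapter V, \S6, and Plates]{Bourbaki}:
\begin{equation}\label{coxeter}
\begin{array}{c|ccccc}
\Delta & A_n & D_n & E_6 & E_7 & E_8\\ \hline
c & n+1 & 2n-2 & 12 & 18 & 30\\
\det(U+xU^\tr) & 1+x+\dots+x^n & (x^{n-1}+1)(x+1) &
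\Phi_3\Phi_{12} & \Phi_2\Phi_{18} & \Phi_{30}
\end{array}
\end{equation}

\section{The Grothendieck groups of mesh algebras}

\subsection{The main proposition and some definitions}

Let $F$ be the free abelian group on the vertices of $\Z\Delta$. It is a free
$\Z[x^{\pm1}]$-module with basis $e_i=(i,0)$. Define endomorphisms $C$ and $M$
of $F$ by
\[
Cu=\sum_v\bigl(\dim_K\Hom(u,v)\bigr)\,v,\qquad
Mu=u-\sum_{v\in u^+}v+xu .
\]
Both commute with the automorphisms of $\Z\Delta$, which therefore act on
\[
N=F/CF,\qquad P=F/(1+\Sigma)F,\qquad L=F/MF .
\]
We regard these groups as $\Z[y]$-modules, where
\[
y=x\psi\quad\text{if }\Delta=D_n,\qquad y=x\quad\text{otherwise}.
\]
This choice removes the dependence on the parity of $n$ for $D_n$.
Indeed, Proposition \ref{happel} (2) gives
\begin{equation}\label{sigma}
\Sigma=y^m\psi\quad(c\text{ even}),\qquad
\Sigma=y^{n/2}\phi\quad(c\text{ odd}),\qquad
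\Sigma^2=y^c\quad(\text{always}).
\end{equation}

\begin{Prop}\label{structure}
\begin{itemize}
\item[(1)] We have $K_0(\umod\Lambda)\cong N/(\rho-1)N$, and $\Sigma$ acts on $N$
as $-1$.
\item[(2)] The $\Z[y]$-module $N$ is isomorphic to
\begin{align*}
&(A_n,\ n\text{ even}) && Z(y^c-1)^{(n-2)/2}\oplus Z(y-1),\\
&(A_n,\ n\text{ odd})  && Z(y^c-1)^{(n-3)/2}\oplus Z((y-1)(y^m+1)),\\
&(D_n) && Z(y^m+1)^{n-3}\oplus Z([c]),\\
&(E_6) && Z(y^{12}-1)\oplus Z(y^6+1)\oplus Z(y^2+1)\oplus Z(h_6),\\
&(E_7) && Z(y^9+1)^6\oplus Z(\Phi_6),\\
&(E_8) && Z(y^{15}+1)^7\oplus Z(h_8),
\end{align*}
where $h_6=(y^{12}-1)/\Phi_3$ and
$h_8=(y^{15}+1)/\Phi_{30}=(1+y^3)(1+y^5)/(1+y)$.
\end{itemize}
\end{Prop}

\subsection{Another description of $N$}

In the basis $e_1,\dots,e_n$ we have $M=U+xU^\tr$. Thus $L$ is the
$\Z[x^{\pm1}]$-module with generators $e_i$ and relations
\begin{equation}\label{mesh}
(1+x)e_i=\sum_{i\to j}e_j+x\sum_{j\to i}e_j\qquad(1\le i\le n).
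\end{equation}
Put $T=-U(U^\tr)^{-1}\in\mathrm{GL}_n(\Z)$. Then $MF=(x-T)F$, so $L\cong\Z^n$
with $x$ acting as $T$. In particular, the characteristic polynomial of $x$ on
$L$ is given by \eqref{coxeter}.

\begin{Lem}\label{kernel}
The map $M$ induces an exact sequence $0\to N\to P\to L\to0$, which is
equivariant for the automorphisms of $\Z\Delta$.
\end{Lem}

\begin{proof}
Take an Auslander--Reiten triangle $u\to E\to xu\to\Sigma u$, where
$E=\bigoplus_{v\in u^+}v$. For every vertex $w$ it gives an exact sequence
\[
\Hom(\Sigma E,w)\to\Hom(\Sigma u,w)\to\Hom(xu,w)\to\Hom(E,w)\to\Hom(u,w).
\]
The image of the last map consists of the non-isomorphisms, so its cokernel has
dimension $\delta_{u,w}$. Likewise the cokernel of the first map has dimension
$\delta_{\Sigma u,w}$. Counting dimensions, we get
\begin{equation}\label{CM}
CM=1+\Sigma .
\end{equation}
Hence $MCM=(1+\Sigma)M$. These are square matrices over the domain
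$\Z[x^{\pm1}]$, and $\det M\ne0$. So $M$ is injective and $MC=1+\Sigma$.
It follows that $M$ maps $F/CF$ isomorphically onto $MF/(1+\Sigma)F$, which is the
kernel of $P\to L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure} (1)]
The simple $\Lambda$-modules correspond to the $\rho$-orbits of vertices, that is,
to a basis of $F/(\rho-1)F$. Paths and mesh relations in
$\Z\Delta/\langle\rho\rangle$ lift uniquely to $\Z\Delta$ once a starting vertex
is chosen. Hence the class of the projective module at the orbit of $u$ is the
image of $Cu$. Lemma \ref{cartan} now gives
$K_0(\umod\Lambda)\cong F/(CF+(\rho-1)F)=N/(\rho-1)N$.
The second claim holds because $N$ embeds in $P$.
\end{proof}

\subsection{Splitting $N$ into cyclic modules}

Call a vertex \textit{fixed} if $c$ is even and $\psi$ fixes it. The vertices of
$\Z\Delta$ form $n$ infinite $y$-orbits. Some number $t_0$ of these consist of
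fixed vertices, and on them $\Sigma=y^m$. The others are exchanged by $\Sigma$ in
$t_1$ pairs. As $\Sigma^2=y^c$, we obtain
\[
P=P_0\oplus P_1,\qquad P_0\cong Z(y^m+1)^{t_0},\qquad P_1\cong Z(y^c-1)^{t_1},
\]
where $P_0$ is spanned by the fixed vertices and $P_1$ by the others.
A basis of $P_0$ (of $P_1$) is given by any choice of one vertex from each orbit
(from each pair). Let $L_0$ be the image of $P_0$ in $L$, and put $L_1=L/L_0$.
We list $t_0,t_1$ together with two polynomials $f_0,f_1$.
\[
\begin{array}{c|cccccc}
 & A_n,\ n\text{ even} & A_n,\ n\text{ odd} & D_n & E_6 & E_7 & E_8\\ \hline
t_0 & 0 & 1 & n-2 & 2 & 7 & 8\\
t_1 & n/2 & m-1 & 1 & 2 & 0 & 0\\
f_0 & 1 & y^m+1 & y^m+1 & \Phi_{12} & \Phi_2\Phi_{18} & \Phi_{30}\\
f_1 & [c] & [m] & y-1 & \Phi_3 & 1 & 1
\end{array}
\]

\begin{Lem}\label{cyclic}
Let $i\in\{0,1\}$ and $t_i>0$. Then $L_i\cong Z(f_i)$, and $L_i$ is generated over
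$\Z[y]$ by a single vertex $u_i\in P_i$.
\end{Lem}

\begin{proof}
A cyclic $\Z[y]$-module that is free of finite rank over $\Z$ is isomorphic to
$Z(f)$, where $f$ is the characteristic polynomial of $y$. So we need to find a
generator and a characteristic polynomial, and to check that $L_1$ is free over
$\Z$. Note that $y=x$ on $L_0$, and that $y^{-1}=y^{c-1}$ on $L$.

Along an unbranched arm of $\Delta$, the relations \eqref{mesh} successively
express each $e_j$ as a multiple of the generator at the tip of the arm.
In particular, for $A_n$ the module $L$ is generated by $e_1$, and also by $e_n$.
This settles $A_n$ with $n$ even, where $L_1=L$.

For $E_7$ and $E_8$ we have $L_0=L$. Modulo the submodule generated by $e_1$,
the elements $e_1,\dots,e_{n-3}$ vanish, and the last four relations become
\[
e_{n-2}+e_n=0,\qquad(1+x)e_{n-2}=e_{n-1},\qquad
(1+x)e_{n-1}=xe_{n-2},\qquad(1+x)e_n=0 .
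\]
The first, second and fourth give $e_{n-1}=0$, and then $e_{n-2}=e_n=0$.
So $e_1$ generates $L$, and \eqref{coxeter} gives $f_0$.

There remain $A_n$ with $n$ odd, $D_n$ and $E_6$. By the remark on arms, $L_0$ is
generated by $e_m$, $e_1$ and $e_6$, respectively. The vertices that are not fixed
form two copies of $\Z A_{t_1}$, exchanged by $\psi$. A presentation of $L_1$ is
obtained by setting the fixed vertices equal to zero in the relations $Mv=0$.
What survives is the relations of the two copies, together with $u+\psi u=0$ for
all $u$ in the end rows adjacent to the fixed vertices. An end row generates the
module $L$ of its copy, so these extra relations just identify the two modules
by $-\psi$. Hence $L_1$ is the module $L$ of $A_{t_1}$, with $\psi=-1$.
It is free over $\Z$, it is generated by one vertex, and $x$ has characteristic
polynomial $1+x+\dots+x^{t_1}$ on it. This gives $f_1$; for $D_n$, note that
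$x=\psi=-1$ and so $y=1$. Dividing \eqref{coxeter} by $1+x+\dots+x^{t_1}$ gives
$f_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure} (2)]
Put $N_i=\Ker(P_i\to L_i)$, $q_0=y^m+1$ and $q_1=y^c-1$. Suppose that $t_i>0$,
and take a basis of $P_i$ over $Z(q_i)$ that contains $u_i$. Since $u_i$ generates
$L_i$, we can move the other basis elements into $N_i$ by subtracting multiples of
$u_i$. Therefore
\begin{equation}\label{Ni}
N_i\cong Z(q_i)^{t_i-1}\oplus Z(q_i/f_i),
\end{equation}
where the last summand is generated by $f_iu_i$.

By Lemma \ref{kernel}, the projection $P\to P_1$ gives an exact sequence
$0\to N_0\to N\to N_1\to0$ of $Z(q_1)$-modules. We claim that it splits.
We may assume that $t_0,t_1>0$. The free summands of $N_1$ lift to $N$.
The remaining generator $f_1u_1$ lifts to an element $p+f_1u_1\in N$ with
$p\in P_0$. Now $f_1$ divides $y^m-1$, so $q_1/f_1$ is a multiple of $y^m+1$ and
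annihilates $P_0$. Hence it annihilates $p+f_1u_1$, and the claim follows.
Thus $N\cong N_0\oplus N_1$, and \eqref{Ni} gives the stated modules.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Suppose first that the type is not VI. By \eqref{sigma} and Proposition
\ref{structure} (1), $\rho^{-1}$ acts on $N$ in one of two ways:
\begin{itemize}
\item[(U)] as $y^k$, in types I, VII, IX, X, type IV with $k$ even, and type V
with $k$ odd;
\item[(T)] as $-y^{k+\lfloor c/2\rfloor}$, in types II, III, VIII, type IV with
$k$ odd, and type V with $k$ even.
\end{itemize}
Let $B$ be the quotient of the ring $Z(y^c-1)$ in which this element is set equal
to $1$. Each summand $Z(f)$ of $N$ then contributes the summand $B/(f)$ to
$K_0(\umod\Lambda)$.

We subdivide (U) into (U1) and (U2) according as $r$ is odd or even.
We subdivide (T) into (T1), (T2) and (T4) according as $r$ is odd, $r\in2+4\Z$
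or $r\in4\Z$. Type III belongs to (T2). The groups $B/(f)$ are listed in the next
two lemmas, which are proved in Subsection \ref{calc}.

\begin{Lem}\label{series}
The groups $B/(f)$ are as follows, where $c$ is even in the last three rows.
\[
\begin{array}{c|ccccc}
f & \mathrm{(U1)} & \mathrm{(U2)} & \mathrm{(T1)} & \mathrm{(T2)} & \mathrm{(T4)}\\
\hline
y^c-1 & \Z^d & \Z^d & \Z^{d/2} & \Z_2^{2d} & \Z^d\\
y^m+1 & \Z^{d/2} & \Z_2^d & \Z^{d/2} & \Z_2^d & \Z_2^d\\
(y-1)(y^m+1) & \Z^{d/2+1} & \Z\oplus\Z_2^{d-1} & \Z^{d/2} & \Z_2^{d+1} &
\Z_2^{d-1}\oplus\Z_4\\
{[c]} & \Z^{d-1}\oplus\Z_r & \Z^{d-1}\oplus\Z_r & \Z^{d/2} & \Z_2^{2d-1} & \Z^d
\end{array}
\]
\end{Lem}

\begin{Lem}\label{exceptional}
\begin{itemize}
\item[(1)] For $E_6$ we have the following groups.
\[
\begin{array}{l|cccccc}
d & 1 & 3 & 2 & 6 & 4 & 12\\ \hline
B/(y^2+1) & \Z_2 & \Z_2 & \Z_2^2 & \Z_2^2 & \Z^2 & \Z^2\\
B/(h_6),\ \text{type VII} & \Z & \Z\oplus\Z_4^2 & \Z^2 & \Z^4\oplus\Z_2^2 &
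\Z^4 & \Z^{10}\\
B/(h_6),\ \text{type VIII} & \Z & \Z^3 & \Z_2^4 & \Z_2^{10} & \Z^2 & \Z^6
\end{array}
\]
\item[(2)] For $E_7$, the group $B/(\Phi_6)$ is $0$ if $d=1$, $\Z_3$ if $d=2$,
$\Z_2^2$ if $d=3,9$, and $\Z^2$ if $d=6,18$.
\item[(3)] For $E_8$, the group $B/(h_8)$ is $\Z_2^7$ if $d=15$, $\Z^7$ if $d=30$,
and $B/(y^{15}+1)$ otherwise.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{main}]
We add up the contributions of the summands in Proposition \ref{structure} (2).

(I--V) For $A_n$ with $n$ odd and for $D_n$, Lemma \ref{series} gives
\[
\begin{array}{c|ll}
 & A_n & D_n\\ \hline
\mathrm{(U1)} & \Z^{(nd-2d+2)/2} & \Z^{(nd-d-2)/2}\oplus\Z_r\\
\mathrm{(U2)} & \Z^{(nd-3d+2)/2}\oplus\Z_2^{d-1} &
\Z^{d-1}\oplus\Z_2^{nd-3d}\oplus\Z_r\\
\mathrm{(T1)} & \Z^{(nd-d)/4} & \Z^{(nd-2d)/2}\\
\mathrm{(T2)} & \Z_2^{nd-2d+1} & \Z_2^{nd-d-1}\\
\mathrm{(T4)} & \Z^{(nd-3d)/2}\oplus\Z_2^{d-1}\oplus\Z_4 &
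\Z^d\oplus\Z_2^{nd-3d}
\end{array}
\]
For $A_n$ with $n$ even, only (U1) and (T2) occur. The group $B/(y-1)$ is $\Z$ and
$\Z_2$, respectively, so the same two formulas hold. These are the entries of
Table \ref{answer}, since for $D_n$ an odd $k$ forces $r$ to be even.

(VII, VIII) By Lemma \ref{series}, the first two summands contribute
$\Z^d\oplus\Z_2^d$ if $d=1,3$. If $d=2,6$, they contribute $\Z^d\oplus\Z_2^d$ in
type VII and $\Z_2^{3d}$ in type VIII. If $d=4,12$, they contribute $\Z^{3d/2}$ in
type VII and $\Z^d$ in type VIII. Adding the groups in Lemma \ref{exceptional} (1)
gives the stated entries.

(IX, X) Here $B/(y^m+1)$ is $\Z_2^d$ for odd $d$ and $\Z^{d/2}$ for even $d$.
We take six or seven copies and add the group in Lemma \ref{exceptional} (2) or
(3), respectively.

(VI) Put $w=\rho^{-1}=x^k\chi^{-1}$ and $g=\gcd(3,k)$. Write $X^w$ and $X_w$ for
the kernel and cokernel of $w-1$ on a module $X$. Lemma \ref{kernel} and the snake
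lemma give an exact sequence
\[
P^w\to L^w\to N_w\to P_w\to L_w\to0 .
\]
We have $\Sigma=x^3$, and $x$ permutes the $\rho$-orbits of vertices in two cycles
of lengths $k$ and $3k$. Hence
\[
P_w\cong\Z[x]/(x^3+1,\,x^k-1)\oplus\Z[x]/(x^3+1,\,x^{3k}-1)\cong
\begin{cases}\Z^{g+3}&(k\text{ even}),\\ \Z_2^{g+3}&(k\text{ odd}).\end{cases}
\]
Let $L'\subset L$ be spanned by row $2$, and let $\omega$ be a primitive cube root
of unity. By \eqref{mesh} we have $L/L'\cong\Z[\chi]/(1+\chi+\chi^2)$, with
$x=-1$. On $L'$ we have $\chi=1$, and \eqref{coxeter} then shows that $x$ has
eigenvalues $-\omega^{\pm1}$. So $w$ has eigenvalues $(-1)^k\omega^{\pm1}$ on
$L/L'$ and $(-1)^k\omega^{\pm k}$ on $L'$.

It follows that $L^w=0$ unless $6\mid k$. If $6\mid k$, then $w$ fixes the image
of row $2$ in $P$, and $L^w=L'$. In both cases $P^w\to L^w$ is surjective, so
$N_w\cong\Ker(P_w\to L_w)$. For even $k$ the group $L_w$ has rank $g-1$, and so
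$N_w\cong\Z^4$. For odd $k$ it has order $|\det(1-w)|=2^{g-1}$, and so
$N_w\cong\Z_2^4$.
\end{proof}

\subsection{Calculation of the summands}\label{calc}

If $p$ and $q$ are monic polynomials, $p$ divides $q$, and $e\ge1$, then
\begin{equation}\label{monic}
\Z[y]/(q,\,ep)\cong\Z^{\deg p}\oplus\Z_e^{\deg q-\deg p}.
\end{equation}
Indeed, the elements $y^i$ ($0\le i<\deg p$) and $y^jp$ ($0\le j<\deg q-\deg p$)
form a $\Z$-basis of $Z(q)$, and the latter ones span the ideal generated by $p$.

\begin{proof}[Proof of Lemma \ref{series}]
We first determine $B$. In case (U) it is $Z(y^d-1)$. In case (T) it is defined by
$y^c=1$ and $y^j=-1$, where $j=k+\lfloor c/2\rfloor$. Put $g=\gcd(c,j)$.
If $c/g$ is odd, raising $y^j=-1$ to the power $c/g$ gives $2=0$, and so
$B=\F_2[y]/(y^g-1)$. If $c/g$ is even, then $j/g$ is odd and $g=\alpha j+\beta c$
with $\alpha$ odd. The two relations are then equivalent to $y^g=-1$.

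In type III we have $g=\gcd(c,2j)=\gcd(c,2k-1)=2d$, and $c/g$ is odd.
In the other types $2g=d\gcd(2r,\,2k/d+r)$. As $k/d$ is prime to $r$, the last gcd
divides $4$, and it equals $1,4,2$ in cases (T1), (T2), (T4), respectively.
This gives the first row of the following table. The other two rows, in which $c$
is even, show the images of $y^m+1$ and $[c]$ in $B$. They follow by substituting
$m=dr/2$ and $c=dr$.
\[
\begin{array}{c|ccccc}
 & \mathrm{(U1)} & \mathrm{(U2)} & \mathrm{(T1)} & \mathrm{(T2)} & \mathrm{(T4)}\\
\hline
B & Z(y^d-1) & Z(y^d-1) & Z(y^{d/2}+1) & \F_2[y]/(y^{2d}-1) & Z(y^d+1)\\
y^m+1 & y^{d/2}+1 & 2 & 0 & y^d+1 & 2\\
{[c]} & r[d] & r[d] & 0 & [2d] & 0
\end{array}
\]
With one exception, each $f$ in the lemma is thus equal in $B$ to zero or to an
integer multiple of a monic divisor of the polynomial defining $B$.
So \eqref{monic} gives the result, after reduction modulo $2$ in case (T2).

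The exception is $f=(y-1)(y^m+1)=2(y-1)$ in case (T4). Here $B$ has the $\Z$-basis
consisting of $1$ and the elements $(y-1)y^i$ with $0\le i\le d-2$.
The ideal $(y-1)B$ has index $2$, and replacing $1$ by $2$ gives a basis of it.
Hence $B/(f)\cong\Z_4\oplus\Z_2^{d-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exceptional}]
(1) On $Z(y^2+1)=\Z[\mathrm i]$ we have $-y^6=1$, so in both types
$B/(y^2+1)=\Z[\mathrm i]/(\mathrm i^k-1)$. This gives the first row.
In case (U) with $3\mid d$ we have $h_6=r(y^d-1)/\Phi_3$ in $B$, so
$B/(h_6)\cong\Z^{d-2}\oplus\Z_r^2$ by \eqref{monic}. In case (T2) with $d=6$ we
have $B/(h_6)=\F_2[y]/(h_6)\cong\Z_2^{10}$. In all remaining cases the polynomial
defining $B$ is a divisor of $y^{12}-1$ prime to $\Phi_3$. It therefore divides
$h_6$, and $B/(h_6)=B$.

(2) The group is $\Z[\zeta]/(\zeta^d-1)$ for a primitive sixth root of unity
$\zeta$. The element $\zeta^d-1$ is a unit if $d=1$, has norm $3$ if $d=2$,
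equals $-2$ if $d=3,9$, and vanishes if $d=6,18$.

(3) If $d=30$, then $B/(h_8)=Z(h_8)\cong\Z^7$. If $d=15$, then $h_8$ divides
$y^{15}+1=2$ in $B$, so $B/(h_8)=\F_2[y]/(h_8)\cong\Z_2^7$.
Otherwise write $\{3,5\}=\{l,l'\}$ with $l\nmid d$, and put $z=-y$.
Since $z^{2d}=1$ in $B$, the element $z$ is a power of $z^l$. Hence
$(1-z^{li})B=(1-z^i)B$ for every $i$. As $h_8=(1-z^l)(1+z+\dots+z^{l'-1})$,
we conclude that
\[
h_8B=(1-z^{l'})B=(1-z^{15})B=(y^{15}+1)B.\qedhere
\]
\end{proof}

\end{document}
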